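\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The class $I_0$ for L\'evy measures with an absolutely continuous part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Raikov's problem of describing the class $I_0$ of distributions all of whose convolution factors are infinitely divisible. For distributions on $\R$ whose L\'evy measure is a discrete measure plus a non-zero absolutely continuous one, and has Gaussian tails, we show that membership in $I_0$ is equivalent to membership of the discrete part together with explicit conditions on the position of the jumps. The exponent $2$ in the tail assumption cannot be lowered. We also describe all members of $I_0$ on $\R^d$ with an absolutely continuous L\'evy measure and no Gaussian part.
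\end{abstract}

\section{Introduction}

By the L\'evy--Khintchine formula, the infinitely divisible distributions $\mu$ on $\R$ are those with a characteristic function of the form
\begin{equation}\label{LK}
\widehat\mu(t)=\exp\Big(\ii\gamma t-\frac{\sigma^2t^2}{2}+\int_\R\big(e^{\ii tx}-1-\ii tx\one_{(-1,1)}(x)\big)\,\nu(\dd x)\Big).
\end{equation}
The Gaussian variance $\sigma^2\ge0$, the number $\gamma$ and the L\'evy measure $\nu$ are determined by $\mu$, see \cite{Sato}. If $\mu=\mu_1*\mu_2$ with distributions $\mu_1,\mu_2$, these are called \emph{components} of $\mu$. A component of an infinitely divisible distribution need not be infinitely divisible, because \eqref{LK} may define a distribution even when $\nu$ is signed. Distributions of that form are called quasi-infinitely divisible \cite{LPS}.

The class $I_0$ consists of the distributions all of whose components are infinitely divisible. By Khinchin's theorems, these are exactly the distributions without indecomposable components. The class contains the normal laws (Cram\'er), the Poisson laws (Raikov) and their convolutions (Linnik). Raikov's problem, to describe $I_0$ in terms of $\sigma^2$ and $\nu$, is a central question in the arithmetic of distributions and is open in general. We refer to \cite{LO,LOC} for its history and for the results quoted below without a reference.

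Necessary and sufficient conditions are known in two main situations. The first is $\sigma^2>0$. Linnik proved that then $\mu\in I_0$ forces $\mu$ to lie in the class $\mathfrak L$: the measure $\nu$ is discrete, and of any two atoms of the same sign one is an integer multiple of the other. Ostrovskii showed that, conversely, a member of $\mathfrak L$ (with any $\sigma^2\geq0$) lies in $I_0$ if
\begin{equation}\label{tail}
\nu(\{|x|>y\})=O(e^{-cy^2})\quad\text{as }y\to\infty,\text{ for some }c>0.
\end{equation}
For the class $\mathfrak L$, this condition was later weakened by Chistyakov \cite{Chi}.

The second situation is that $\sigma^2=0$ and $\nu$ is absolutely continuous. Cram\'er \cite{Cra} and Shimizu \cite{Shi} showed that $\mu\notin I_0$ if the density of $\nu$ is bounded below on a suitable interval. Ostrovskii proved that $\mu\in I_0$ whenever $\sigma^2=0$ and $\nu$, of any type, is concentrated on an interval $[a,2a]$ with $a>0$. Cuppens \cite{Cup} found that, up to reflection, this is also necessary for almost everywhere continuous densities; see also Mase \cite{Mase1}. On $\R^d$, Mase \cite{Mase2} obtained a criterion under the assumption that the set where the density is positive is open.

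In this paper we allow $\nu$ to have both a discrete and an absolutely continuous part. We know of no earlier necessary and sufficient condition for such L\'evy measures. Under \eqref{tail}, we determine exactly when the two parts together produce a component that is not infinitely divisible. The answer treats the two half-lines differently. Jumps on the same side as the absolutely continuous part only have to be large enough, whereas jumps on the other side have to lie on a coarse lattice. We then show that \eqref{tail} cannot be relaxed to tails $e^{-y^\rho}$ with $\rho<2$. Finally, we remove the openness assumption from the criterion on $\R^d$.

One condition in our main theorem is that the discrete part alone gives a member of $I_0$. This is unavoidable, since the discrete part yields a component of $\mu$. Thus the mixed case is reduced to the purely discrete one, which we do not solve here. General singular continuous parts are not covered either, but see Remark \ref{rem}.

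Our constructions use the device of L\'evy and Cram\'er of finding a signed measure whose high convolution powers are non-negative. To analyse a given component we divide out its discrete part, which leaves a point mass plus an integrable function. This technique is from Berger \cite{Ber} and Berger and Kutlu \cite{BK}.

Section 2 contains the statements. The two criteria are proved in Section 3, and the example showing that \eqref{tail} is sharp is constructed in Section 4.

\section{Results}

Let $\mu$ be given by \eqref{LK} with
\begin{equation}\label{mixed}
\nu=\nu_\dd+\nu_\ac,\qquad \nu_\ac((0,\infty))>0,
\end{equation}
where $\nu_\dd$ is discrete and $\nu_\ac$ is absolutely continuous. Since $I_0$ is invariant under reflection, the second condition amounts to $\nu_\ac\ne0$. Put
\[
a=\inf\supp\nu_\ac,\qquad b=\sup\supp\nu_\ac,\qquad D=b-a\in(0,\infty].
\]
Membership in $I_0$ does not depend on $\gamma$. We write $\nu\in I_0$ if the distributions with L\'evy measure $\nu$ and no Gaussian part belong to $I_0$.

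\begin{theorem}\label{main}
Let $\mu$ be infinitely divisible with L\'evy measure \eqref{mixed}, and consider the following statements.
\begin{enumerate}
\item[\textnormal{(i)}] $\mu\in I_0$.
\item[\textnormal{(ii)}] $\sigma^2=0$, and
\begin{enumerate}
\item[\textnormal{(a)}] $\nu((0,D))=0$;
\item[\textnormal{(b)}] the restriction of $\nu$ to $(-\infty,0)$ is concentrated on $h\Z$ for some $h\ge D$;
\item[\textnormal{(c)}] $\nu_\dd\in I_0$.
\end{enumerate}
\end{enumerate}
Then \textnormal{(i)} implies \textnormal{(ii)}. If \eqref{tail} holds, in particular if $\nu$ has bounded support, then the two statements are equivalent.
\end{theorem}

Condition (a) implies $0<a<b\le2a$. Indeed, if $a\le0$ then $D\geq b$, contrary to \eqref{mixed}, and then $D\le a$ because $\nu$ charges every neighbourhood of $a$. Conditions (a) and (b) together imply that $\nu$ is finite. For $\nu_\dd=0$ we recover the known criterion on the line. No regularity of the density of $\nu_\ac$ is assumed.

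Combined with any sufficient condition for $\nu_\dd\in I_0$, the theorem becomes fully explicit. Here is an example.

\begin{corollary}
Let $\sigma^2=0$, $0<a<b\le 2a$, and assume \eqref{mixed} and \eqref{tail}. Suppose that the atoms of $\nu$ are $0<x_1<x_2<\dots$ and $0>-y_1>-y_2>\dots$, where all ratios $x_{n+1}/x_n$ and $y_{n+1}/y_n$ are integers. Either sequence may be finite or empty. Then $\mu\in I_0$ if and only if no atom lies in $(-D,D)$.
\end{corollary}

\begin{proof}
Condition (c) holds by Ostrovskii's theorem on the class $\mathfrak L$. Condition (a) means $x_1\ge D$. The negative atoms generate $y_1\Z$, so (b) means $y_1\ge D$.
\end{proof}

To see the difference between the two half-lines, let $\nu_\ac$ be Lebesgue measure on $[1,2]$. Then
\[
\nu_\ac+\delta_2+\delta_{5/2}\in I_0,\qquad
\nu_\ac+\delta_{-2}+\delta_{-5/2}\notin I_0,\qquad
\nu_\ac+\delta_{-2}+\delta_{-3}\in I_0 .
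\]
In all three cases (c) holds by the theorem on intervals $[a,2a]$.

The next result shows that the exponent $2$ in \eqref{tail} is optimal.

\begin{theorem}\label{sharp}
For every $\rho\in(0,2)$ there is an infinitely divisible distribution with L\'evy measure of the form \eqref{mixed} that satisfies \textnormal{(ii)} of Theorem \ref{main} and $\nu(\{|x|>y\})=O(e^{-y^\rho})$, but does not belong to $I_0$.
\end{theorem}

For $\rho>1$ the characteristic function of this distribution is entire. By Theorem \ref{main}, every restriction of its L\'evy measure to a bounded interval belongs to $I_0$.

When there are no atoms, we can treat every dimension without any tail condition. For $A\subset\R^d$ let $(n)A=A+\dots+A$, with $n$ summands.

\begin{theorem}\label{multi}
Let $\nu\ne0$ be an absolutely continuous L\'evy measure on $\R^d$, let $A=\supp\nu$, and let $K$ be the closed convex hull of $A$. Then $\nu\in I_0$ if and only if, for every $n\ge2$, the set $(n)A$ does not meet the interior of $K$.
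\end{theorem}

Sufficient conditions of this type go back to Ostrovskii, see \cite{LO}. The new point is necessity for an arbitrary measurable density. We prove both directions.

\section{Proofs of Theorems \ref{main} and \ref{multi}}

We identify absolutely continuous measures with their densities. For a finite signed measure $\theta$ with total variation norm $\|\theta\|$, put
\[
\exp(\theta)=\sum_{k\ge0}\frac{\theta^{*k}}{k!},\qquad L\theta(z)=\int e^{z\cdot x}\,\theta(\dd x),
\]
the latter wherever the integral converges absolutely. Constants $C$ may change from line to line.

We first prepare the construction of components. Let $\psi$ be the density of $\nu_\ac$ on $\R^d$. Call $u\ne0$ \emph{regular} if it is a Lebesgue density point of $\{\psi\ge c\}$ for some $c>0$. In every neighbourhood of a point of $\supp\nu_\ac$, the regular points form a set of positive measure. Given distinct regular points $u_1,\dots,u_p$, choose one $c$ that works for all of them, and for $r>0$ put
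\[
\alpha_i=\tfrac c2\,\one_{\{\psi\ge c\}\cap B(u_i,r)},\qquad
\alpha=\sum_{i=1}^p\alpha_i,\qquad
G_M=\sum_{k=1}^M\alpha^{*k}.
\]
For small $r$ the balls are disjoint, so $\alpha\le\nu/2$.

\begin{lemma}\label{powers}
Let $\Delta$ be the convex hull of $u_1,\dots,u_p$, and let $J$ be a non-empty compact subset of its interior. For every sufficiently small $r$ there is $N\ge2$ such that the following hold for all $k\ge N$.
\begin{enumerate}
\item[\textnormal{(a)}] $\alpha^{*k}$ is continuous, and it is strictly positive on $k\Delta$.
\item[\textnormal{(b)}] For every bounded function $\beta\ge0$ supported in $J$ there is $C_k$ with $\beta^{*j}*\alpha^{*(k-j)}\le C_k\alpha^{*k}$ for $1\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0<c_0\le C_0$ such that, for all $x\in J$ and all unit vectors $\omega$,
\[
\max_j|u_j-x|\le C_0,\qquad \max_j\,(u_j-x)\cdot\omega\ge c_0 .
\]
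Put $R_0=2C_0+C_0^2/c_0$, and fix $\tau\in(0,1/2)$ with $\tau(R_0+1)<c_0/2$. Let $r<1$ be so small that $\{\psi\ge c\}$ fills more than half of every ball of radius $\tau r/2$ contained in one of the balls $B(u_i,r)$. We claim that for $n\ge2$,
\begin{equation}\label{ball}
\alpha_{i_1}*\dots*\alpha_{i_n}>0\quad\text{on }B\big(u_{i_1}+\dots+u_{i_n},(1-\tau)nr\big).
\end{equation}
This convolution is continuous, since the factors are bounded and integrable. To prove \eqref{ball}, translate each factor so that its centre is $0$, and consider a point $nv$ with $|v|<(1-\tau)r$.

For $n=2$, each of the conditions $\alpha_{i_1}(v+w)>0$ and $\alpha_{i_2}(v-w)>0$ holds for more than half of all $w\in B(0,\tau r/2)$, and the claim follows. For $n>2$, the set
\[
B(0,\tau r)\cap B\big((n-1)v,(n-1)(1-\tau)r\big)
\]
contains a ball of radius $\tau r/2$. For $w$ in this ball, the convolution of the first $n-1$ factors is positive at $(n-1)v-w$ by induction, and $\alpha_{i_n}(v+w)>0$ for more than half of these $w$. This proves \eqref{ball}.

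Every point of $k\Delta$ is within distance $\sum_i|u_i|$ of a sum of $k$ of the points $u_i$. Hence \eqref{ball} gives (a) for large $k$.

For (b), put $m=\lceil R_0/r\rceil$ and $R=mr\in[R_0,R_0+1]$. Given $x\in J$ and $|y|\le R$, there is $j$ with
\begin{equation}\label{geom}
|y-(u_j-x)|\le R-c_0/2<(1-\tau)(m+1)r .
\end{equation}
Indeed, if $|y|\le R-2C_0$, any $j$ will do. Otherwise $|y|\ge C_0^2/c_0$, and we choose $j$ with $(u_j-x)\cdot y\ge c_0|y|$. Then
\[
|y-(u_j-x)|^2\le|y|^2-2c_0|y|+C_0^2\le(|y|-c_0/2)^2 .
\]
By \eqref{ball} and \eqref{geom}, $\alpha_j*\alpha_i^{*m}$ is positive at $x+mu_i+y$. So $\alpha^{*(m+1)}$ is bounded below on the compact support of the bounded function $\beta*\alpha_i^{*m}$, which gives $\beta*\alpha_i^{*m}\le C\alpha^{*(m+1)}$. Each term in the expansion of $\alpha^{*pm}$ contains some $\alpha_i^{*m}$. Therefore
\begin{equation}\label{absorb}
\beta*\alpha^{*pm}\le C\alpha^{*(pm+1)} .
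\end{equation}
By (a), we can fix $l\ge pm$, independent of $\beta$, with $\beta^{*l}\le C\alpha^{*l}$. Let $k\ge l+pm$. If $k-j\ge pm$, apply \eqref{absorb} $j$ times. Otherwise $j\ge l$, and we first replace $\beta^{*l}$ by $C\alpha^{*l}$ and then apply \eqref{absorb} to the remaining factors $\beta$.
\end{proof}

The following lemma reduces the construction of a component to a single linear inequality.

\begin{lemma}\label{remove}
Let $\alpha$ and $\beta\ne0$ be as in Lemma \ref{powers}. Let $\nu'$ be a finite measure with $0\le\nu'\le\nu/2$ and $(\alpha+\nu')(J)=0$, and put $E=\exp(\nu')$. If
\begin{equation}\label{dom}
\beta*E\le C\,G_M*E
\end{equation}
for some $C$ and $M$, then no infinitely divisible distribution with L\'evy measure $\nu$ belongs to $I_0$.
\end{lemma}

\begin{proof}
Let $\theta=\alpha-\eps\beta$ with $0<\eps<1$, and let $M'=N\max(M,2)$. By Lemma \ref{powers}(b), for small $\eps$ we have
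\[
\theta^{*k}\ge\tfrac12\alpha^{*k}\qquad(N\le k\le M').
\]
Every $k\ge N$ is a sum of integers from $[N,2N]$, so $\theta^{*k}\ge0$ for all $k\ge N$.

Iterating \eqref{dom} gives $\beta^{*j}*E\le C^jG_M^{*j}*E$. Hence, for $1\le k<N$,
\[
|\theta^{*k}-\alpha^{*k}|*E\le C\eps\,G_{M'}*E,
\]
with $C$ independent of $\eps$. Consequently, for small $\eps$,
\[
\exp(\theta+\nu')\ge\Big(\delta_0+\frac12\sum_{k=1}^{M'}\frac{\alpha^{*k}}{k!}-C\eps\,G_{M'}\Big)*E\ge0 .
\]
After normalization, $\exp(\theta+\nu')$ is a distribution. It is a component of the given one, because $\nu-\alpha-\nu'+\eps\beta$ is a L\'evy measure. It is not infinitely divisible, because $\theta+\nu'$ has a non-zero negative part and the L\'evy--Khintchine representation is unique also for signed measures.
\end{proof}

For the converse direction we need a Phragm\'en--Lindel\"of lemma of the kind used by Linnik and Ostrovskii for the class $\mathfrak L$.

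\begin{lemma}\label{PL}
Let $F$ be holomorphic on a neighbourhood of the closed right half-plane. Suppose that $|F(s+\ii t)|\le Me^{Cs^2}$ and $|F(s)|\le M$ for all $s\ge0$ and $t\in\R$, where $C>0$. Then $|F|\le M$ on the half-plane.
\end{lemma}

\begin{proof}
For $\eps>0$, the function $F(z)e^{\ii\eps z^2}$ has modulus $|F(z)|e^{-2\eps st}$ at $z=s+\ii t$. This is at most $M$ on both edges of the first quadrant and on the ray $2\eps t=Cs$. The ray divides the quadrant into two sectors of opening less than $\pi/2$, and the function has order at most $2$. By the Phragm\'en--Lindel\"of theorem it is bounded by $M$ in both sectors. Now let $\eps\to0$. The fourth quadrant is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \textnormal{(i)} $\Rightarrow$ \textnormal{(ii)}]
Let $\mu\in I_0$. Then $\sigma^2=0$ by Linnik's theorem, since $\nu$ is not discrete. Condition (c) holds because components of members of $I_0$ are in $I_0$. We show that a failure of (a) or (b) yields \eqref{dom}, contradicting Lemma \ref{remove}. In each case we use two regular points $u_1<u_2$ and a compact interval $J\subset(u_1,u_2)$, and we choose $r$ small after these are fixed.

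\emph{Suppose that $a<0$.} Choose $u_1<0<u_2$, and let $J$ be a small interval around $u_1+u_2$. Then \eqref{dom} holds with $\beta=\alpha_1*\alpha_2\le\alpha^{*2}$ and $\nu'=0$. Hence $a\ge0$.

From now on $0<u_1<u_2$, so the intervals $[ku_1,ku_2]$, $k\ge N$, cover a half-line $[T,\infty)$. By Lemma \ref{powers}(a),
\begin{equation}\label{far}
\begin{gathered}
\text{every bounded function with compact support in $[T,\infty)$}\\
\text{is at most $CG_M$ for some $C$ and $M$.}
\end{gathered}
\end{equation}

\emph{Suppose that \textnormal{(a)} fails.} Choose $y\in(0,D)\cap\supp\nu$, and choose $u_2-u_1>y$. Let $J$ be a small interval around $u_1+y$ that does not contain $y$. Let $\nu'$ be the restriction of $\nu/2$ to $(y-r,y+r)$, and put $\beta=\alpha_1*\nu'$. By \eqref{far}, there is $n_0$ with $\beta*\nu'^{*n_0}\le CG_M$. Thus
\[
\sum_{n\ge n_0}\frac{\beta*\nu'^{*n}}{n!}\le CG_M*\sum_{n\ge n_0}\frac{\nu'^{*(n-n_0)}}{(n-n_0)!}=CG_M*E .
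\]
For each of the finitely many $n<n_0$ we have $\beta*\nu'^{*n}\le(n+1)!\,\alpha*E$. This proves \eqref{dom}, so (a) holds.

\emph{Suppose that \textnormal{(b)} fails.} On $(-\infty,0)$ the measure $\nu$ is discrete, and the group generated by its atoms there contains some $\xi\in(0,D)$. Choose distinct atoms $-y_1,\dots,-y_q<0$ that generate a group containing $\xi$, and write $y=(y_1,\dots,y_q)$.

For each $i$, the numbers $m\cdot y$ with $m\in\Z^q$, $m_i\ge0$ and $m_j\le0$ for $j\ne i$ come arbitrarily close to $\xi$. This is clear for $q=1$. For $q\geq2$ they form a subsemigroup of $\R$ with elements of both signs. Its closure is therefore a group, and this group contains every $y_j$.

Choose $u_2-u_1>\xi$, and let $J$ be a small interval around $u_1+\xi$. After fixing $r$, choose for each $i$ a vector $m^{(i)}$ with the above signs such that $\xi_i=m^{(i)}\cdot y$ is positive and close to $\xi$. By continuity of translation in $L^1$, we can arrange that
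\[
\beta=\min_{1\le i\le q}\alpha_1(\,\cdot-\xi_i)
\]
is non-zero and supported in $J$. Let $\lambda_j=\nu(\{-y_j\})/2$ and $\nu'=\sum_j\lambda_j\delta_{-y_j}$. Then
\[
E=\sum_{n\in\N_0^q}w(n)\,\delta_{-n\cdot y},\qquad w(n)=\prod_j\frac{\lambda_j^{n_j}}{n_j!}.
\]

Given $n$, let $i=i(n)$ be an index at which $y_i^{-1}\log(n_i+1)$ is largest, and call this maximum $t\ge0$. Put $m=m^{(i)}$. If $n_i<m_i$, then $t$ is bounded by a constant, so this happens for only finitely many $n$. For all other $n$ we have $n-m\in\N_0^q$, and the signs of the $m_j$ give
\[
\frac{w(n)}{w(n-m)}\le C\prod_j(n_j+1)^{-m_j}\le Ce^{-t\,m\cdot y}\le C .
\]
Moreover,
\[
\beta*\delta_{-n\cdot y}\le\alpha_1*\delta_{\xi_i-n\cdot y}=\alpha_1*\delta_{-(n-m)\cdot y}.
\]
The map $n\mapsto n-m^{(i(n))}$ is at most $q$-to-one. So these $n$ together contribute at most $C\alpha*E$ to $\beta*E$.

For the finitely many remaining $n$, use \eqref{far} to find $l\in\N$ with $\beta*\delta_{ly_1}\le CG_M$. Then
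\[
\beta*\delta_{-n\cdot y}\le CG_M*\delta_{-n\cdot y-ly_1}\le CG_M*E .
\]
This proves \eqref{dom}, so (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \textnormal{(ii)} $\Rightarrow$ \textnormal{(i)} under \eqref{tail}]
Recall that $\nu$ is finite and $0<a<b\le2a$. Let $P,Q$ be positive finite measures with $P*Q=\exp(\nu)$. It suffices to show that, up to a shift and a constant factor, $P$ is the exponential of a positive measure.

The discrete parts satisfy $P_\dd*Q_\dd=\exp(\nu_\dd)$. By (c), after shifting and rescaling $P$ and $Q$ in opposite ways, we have
\[
P_\dd=\exp(\kappa),\qquad Q_\dd=\exp(\nu_\dd-\kappa),\qquad 0\le\kappa\le\nu_\dd .
\]
In particular $P,Q\ge\delta_0$, and hence $P,Q\le\exp(\nu)$. It follows that $P-P_\dd$ is absolutely continuous.

\emph{Step 1: $P=\exp(\kappa+\eta)$ with a real function $\eta\in L^1$ supported in $[a,b]$.}
Write $z=s+\ii t$. By \eqref{tail}, $L\nu$ is entire and $L\nu(s)\le Ce^{Cs^2}$. The functions $LP$ and $LQ$ are entire, and their product $e^{L\nu}$ has no zeros. So there are entire functions $f,g$, real on $\R$, with
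\[
LP=e^{L\kappa+f},\qquad LQ=e^{L(\nu_\dd-\kappa)+g},\qquad f+g=L\nu_\ac .
\]
Since $P\ge P_\dd$ and $Q\ge Q_\dd$, both $f$ and $g$ are non-negative on $\R$. Therefore
\begin{equation}\label{real}
0\le f(s)\le L\nu_\ac(s)\le\|\nu_\ac\|\,e^{\max(as,bs)} .
\end{equation}
From $|LP(z)|\le e^{L\nu(s)}$ we get $\re f(z)\le2L\nu(s)$, and the same bound holds for $g$. Hence $|\re f(z)|\le3L\nu(s)$. The gradient estimate for harmonic functions on unit discs gives $|f'(z)|\le Ce^{Cs^2}$. Together with \eqref{real}, this yields
\[
|f(z)|\le C(1+|t|)e^{Cs^2}.
\]
Lemma \ref{PL} now applies to $f(z)e^{-bz}/(1+z)$ and to $f(-z)e^{az}/(1+z)$. We obtain
\[
|f(z)|\le C(1+|z|)e^{\max(as,bs)}\quad\text{for all }z .
\]
By the Paley--Wiener--Schwartz theorem, $f=L\eta$ for a real generalized function $\eta$ supported in $[a,b]$.

Put $S=P*\exp(-\kappa)$ and $S'=Q*\exp(\kappa-\nu)$. Both measures have all exponential moments, $LS=e^f$ and $LS'=e^{-f}$. Also $S-\delta_0\in L^1$. The identity $f'=(LS)'\,LS'$ says that $x\eta=(xS)*S'\in L^1$. Since $a>0$, we conclude that $\eta\in L^1$, and then $P=\exp(\kappa+\eta)$.

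\emph{Step 2: $\eta\ge0$.}
Let $\kappa_+$ and $\kappa_-$ be the restrictions of $\kappa$ to the positive and the negative half-line, and put
\[
W=\exp(\kappa_+)*(\exp(\eta)-\delta_0).
\]
This function vanishes on $(-\infty,a)$. It equals $\eta$ on $(a,b)$, because $2a\ge b$ and, by (a), $\kappa_+$ is concentrated on $[b-a,\infty)$. The absolutely continuous part of $P$ is $\exp(\kappa_-)*W$, so this function is non-negative.

Suppose that $\eta<0$ on a set $Y\subset(a,b')$ of positive measure, where $b'<b$. With $h$ from (b) and $s>0$, let $\varphi(x)=e^{-sx}\one_{Y+h\Z}(x)$. Since $\kappa_-$ is concentrated on $h\Z$,
\[
0\le\int\varphi\cdot(\exp(\kappa_-)*W)\,\dd x=e^{L\kappa_-(-s)}\int\varphi W\,\dd x .
\]
On the other hand, $(Y+h\Z)\cap[a,b)=Y$ because $h\ge b-a$. Hence
\[
\int\varphi W\,\dd x\le e^{-sb'}\int_Y\eta\,\dd x+e^{-sb}\|W\| ,
\]
which is negative for large $s$. This contradiction shows that $\eta\ge0$.
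\end{proof}

\begin{remark}\label{rem}
Theorem \ref{main} remains true if $\nu_\dd$ is replaced by a singular measure $\nu_{\mathrm s}$ that is discrete on $(-\infty,0)$ and all of whose convolution powers are singular. The proof of necessity is unchanged. For sufficiency, first shift $P$ and $Q$ so that both have an atom at $0$. Their singular parts are then absolutely continuous with respect to $\exp(\nu_{\mathrm s})$. The convolution of these parts is therefore singular, so it equals $\exp(\nu_{\mathrm s})$. Now use the singular parts in place of $P_\dd$ and $Q_\dd$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{multi}]
Suppose that $(n)A$ meets the interior of $K$ for some $n\ge2$. Choose distinct regular points $u_1,\dots,u_n$ whose sum $x_0$ lies in this interior and differs from each $u_i$. Add finitely many further regular points, different from $x_0$, so that $x_0$ is interior to the convex hull $\Delta$ of all the points. Lemma \ref{remove} applies with a small ball $J$ around $x_0$, with $\nu'=0$, and with $\beta=\alpha_1*\dots*\alpha_n\le\alpha^{*n}$. Hence $\nu\notin I_0$.

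Conversely, assume that no $(n)A$ with $n\geq2$ meets the interior of $K$. Then $K\ne\R^d$. Since $\partial K$ is a null set, $\nu$ charges the interior of $K$. Hence $0\notin A$, and $\nu$ is finite. Moreover, $\nu^{*n}(K)=0$ for $n\ge2$.

Let $P*Q=\exp(\nu)$ with $P,Q\ge0$. The discrete parts of $P$ and $Q$ are point masses, which we normalize to be $\delta_0$. Then $P,Q\le\exp(\nu)$. We have $P=\delta_0+P_\ac$, and $P$ has the convolution inverse $P^{-1}=Q*\exp(-\nu)$. Both $P_\ac$ and $P^{-1}-\delta_0$ are absolutely continuous with respect to $\exp(\nu)-\delta_0$.

Call $\ell\in\R^d\setminus\{0\}$ \emph{admissible} if $c_\ell=\sup_{x\in K}\ell\cdot x$ is finite. For such $\ell$ put
\[
\theta_\ell=\big((\ell\cdot x)P_\ac\big)*P^{-1}.
\]
The function $e^{s\ell\cdot x}\theta_\ell(x)$ is integrable for all $s>0$. Since the higher powers of $\nu$ do not charge $K$,
\begin{equation}\label{onK}
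\theta_\ell=(\ell\cdot x)P_\ac\quad\text{a.e.\ on }K .
\end{equation}

Fix $t\in\R^d$, and let $F(z)=LP(z\ell+\ii t)$ for $s=\re z>0$. From $P,Q\le\exp(\nu)$ and $LP\cdot LQ=e^{L\nu}$ we get
\[
\big|\log|F(z)|\big|\le2L\nu(s\ell)\le2\|\nu\|e^{c_\ell s}.
\]
By the gradient estimate for harmonic functions,
\[
|L\theta_\ell(z\ell+\ii t)|=|F'(z)/F(z)|\le Ce^{c_\ell s}\qquad(s\ge1).
\]
By the Paley--Wiener theorem for a half-line, the image of $e^{\ii t\cdot x}\theta_\ell$ under $x\mapsto\ell\cdot x$ vanishes on $(c_\ell,\infty)$. As $t$ is arbitrary, $\theta_\ell=0$ a.e.\ on $\{\ell\cdot x>c_\ell\}$.

If $\ell'$ is also admissible, then $(\ell'\cdot x)\theta_\ell=(\ell\cdot x)\theta_{\ell'}$. Indeed, both sides have the transform $\partial_z\partial_{z'}\log LP(z\ell+z'\ell'+\ii t)$ for $\re z,\re z'>0$. So $\theta_\ell$ also vanishes a.e.\ on $\{\ell'\cdot x>c_{\ell'}\}$. Countably many such half-spaces cover the complement of $K$. Together with \eqref{onK}, this gives $\theta_\ell=(\ell\cdot x)\eta$, where $\eta=\one_KP_\ac\ge0$.

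Hence $F(z)\exp(-L\eta(z\ell+\ii t))$ is constant in $z$. The constant is $1$, by the Riemann--Lebesgue lemma as $\operatorname{Im}z\to\infty$. Letting $z\downarrow0$, we obtain $P=\exp(\eta)$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

We use the following classical fact, which goes back to Raikov and L\'evy (see \cite{LO}). We include its short proof.

\begin{lemma}\label{indep}
If $x_0,x_1,\dots$ are linearly independent over $\mathbb Q$, and $\lambda_n\ge0$ are summable, then $\sum_n\lambda_n\delta_{x_n}\in I_0$.
\end{lemma}

\begin{proof}
Let $P*Q=\exp(\sum_n\lambda_n\delta_{x_n})$ with $P,Q\geq0$. Shift the factors so that both have an atom at $0$. Each is then dominated by a multiple of their convolution, and so it is concentrated on the free commutative monoid generated by the $x_n$.

Consider the generating function of $P$ in the variables $z_0,\dots,z_k$, with all other variables set to zero. It is entire and of exponential type. It has no zeros, since it divides $\exp(\sum_{n\le k}\lambda_nz_n)$. Hence it equals $P(\{0\})\exp(\sum_{n\le k}\lambda_n'z_n)$, where $\lambda_n'=P(\{x_n\})/P(\{0\})\ge0$. As $k$ is arbitrary, the claim follows.
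\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $\max(\rho,1)<\rho_1<\rho_2<2$. Let $x_0=1$, and choose $x_n\in(n,n+1)$ for $n\ge1$ such that all the $x_n$ are rationally independent and, for some $c>0$,
\begin{equation}\label{dioph}
|qx_n-px_{n+1}|\ge c\,n^{-2}(|p|+|q|)^{-3}\qquad\big(n\ge1,\ (p,q)\in\Z^2\setminus\{0\}\big).
\end{equation}
Such a choice exists. For independent uniformly distributed $x_n$, rational independence holds almost surely. Each inequality in \eqref{dioph} fails with probability at most twice its right-hand side, and these bounds sum to less than $1$ for small $c$. Put
\[
\kappa=\sum_{n\ge0}e^{-n^{\rho_1}}\delta_{x_n},\qquad \alpha=\one_{[1,2]},\qquad \nu=2\kappa+2\alpha .
\]
Then $\nu$ has the required tails, $D=1$, and (ii) holds by Lemma \ref{indep}.

With $\vartheta=\pi\rho_2/4<\pi/2$, define
\[
\eta(x)=(x-1)^4\,\re\exp\big(-e^{\ii\vartheta}(x-1)^{\rho_2}\big)\quad(x\ge1),\qquad \eta(x)=0\quad(x<1).
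\]
This function is $C^2$ and changes sign infinitely often. Together with its first two derivatives, it is $O(e^{-c'x^{\rho_2}})$ for some $c'>0$. For real $s$,
\[
L\eta(s)=e^s\re\int_0^\infty y^4\exp\big(sy-e^{\ii\vartheta}y^{\rho_2}\big)\,\dd y .
\]
For $-\pi/2\le\arg y\le0$, the argument of $e^{\ii\vartheta}y^{\rho_2}$ stays in $[-\vartheta,\vartheta]$. Since $\rho_2>1$, we may rotate the contour to the negative imaginary axis. This gives
\begin{equation}\label{cancel}
|L\eta(s)|\le Ce^{s}\qquad(s\in\R).
\end{equation}

We will show that $\exp(\kappa+\alpha+\eps\eta)\ge0$ for all real $\eps$ with $|\eps|$ small. This suffices. The measures for $\eps$ and $-\eps$ have convolution $\exp(\nu)$, and for $\eps\ne0$ the measure $\kappa+\alpha+\eps\eta$ has a non-zero negative part on $(2,\infty)$.

\emph{Step 1: estimates of the transforms.}
Let $z=s+\ii t$ with $s\to\infty$. All estimates below are uniform in $t$ and in $|\eps|\le1$. Put $\Lambda=L\kappa(s)$. Then
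\[
\log\Lambda\sim\max_{y>0}\,(sy-y^{\rho_1})=c_1s^{\rho_1/(\rho_1-1)}
\]
with $c_1>0$. Since $\Lambda\le(L\kappa)^{(j)}(s)\le j!\,L\kappa(s+1)$, both $V=(L\kappa)''(s)$ and $(L\kappa)'''(s)$ are $\Lambda^{1+o(1)}$.

Let $w=L\alpha+\eps L\eta$. Because $\rho_2>\rho_1$, we have $\int e^{(s+1)x}(|\eta|+|\eta''|)\,\dd x\le\Lambda^{o(1)}$. Integration by parts therefore gives
\begin{equation}\label{small}
\begin{gathered}
|w(z)|+|w'(z)|+|L\alpha(z)|\le\Lambda^{o(1)},\\
|L\alpha(z)|\le\frac{\Lambda^{o(1)}}{|t|},\qquad |L\eta(z)|\le\frac{\Lambda^{o(1)}}{t^2}.
\end{gathered}
\end{equation}
By \eqref{cancel} and $L\alpha(s)\sim e^{2s}/s$, we also have $w(s)\ge e^s$ for large $s$.

Let $n=\lceil(s/\rho_1)^{1/(\rho_1-1)}\rceil$, so that $n=\Lambda^{o(1)}$. The atoms $x_n$ and $x_{n+1}$ each contribute $\Lambda^{1-o(1)}$ to $L\kappa(s)$. Write
\[
tx_n=2\pi p+\phi_1,\qquad tx_{n+1}=2\pi q+\phi_2,
\]
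with integers $p,q$ and $|\phi_1|,|\phi_2|\le\pi$. If $p=q=0$, then $|\phi_1|\ge|t|$. Otherwise we use
\[
2\pi(qx_n-px_{n+1})=\phi_1x_{n+1}-\phi_2x_n,\qquad |p|+|q|\le Cn(1+|t|),
\]
and \eqref{dioph} gives $|\phi_1|+|\phi_2|\ge C^{-1}n^{-6}(1+|t|)^{-3}$. Since $1-\cos\phi\ge2\phi^2/\pi^2$ for $|\phi|\le\pi$, it follows that
\begin{equation}\label{deficit}
\Lambda-\re L\kappa(z)\ge\Lambda^{1-o(1)}\min\big(t^2,(1+|t|)^{-6}\big).
\end{equation}

\emph{Step 2: positivity far out.}
Write
\[
\exp(\kappa+\alpha+\eps\eta)=\exp(\kappa)*(\delta_0+\alpha)+p_\eps .
\]
The real function $p_\eps$ has the transform $e^{L\kappa}(e^w-1-L\alpha)$, which is integrable on vertical lines by \eqref{small}. For large $x$, choose $s$ with $(L\kappa)'(s)=x$. Fourier inversion gives
\[
2\pi e^{sx-\Lambda}p_\eps(x)=\int_\R\Phi(t)\big(e^{w(z)}-1-L\alpha(z)\big)\,\dd t,
\qquad \Phi(t)=e^{L\kappa(z)-\Lambda-\ii tx}.
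\]
Note that $|\Phi|\le1$. We split the integral into three ranges.

For $|t|\le\Lambda^{-2/5}$, Taylor's formula gives $\Phi(t)=e^{-Vt^2/2}(1+o(1))$, and \eqref{small} gives $e^{w(z)}=e^{w(s)}(1+o(1))$. The terms $1+L\alpha$ contribute $o(1)$. So this range contributes
\[
(1+o(1))\,e^{w(s)}\sqrt{2\pi/V}+o(1).
\]

For $\Lambda^{-2/5}\le|t|\le\Lambda^{1/10}$, we have $|\Phi(t)|\le\exp(-\Lambda^{1/5-o(1)})$ by \eqref{deficit}, while the other factor is at most $\exp(\Lambda^{o(1)})$. This range contributes $o(1)$.

For $|t|\ge\Lambda^{1/10}$, we have $|w(z)|\le1$, and hence
\[
|e^w-1-L\alpha|\le|w|^2+|L\eta|\le\Lambda^{o(1)}t^{-2}.
\]
This range also contributes $o(1)$.

Since $w(s)\ge e^s$ and $\log V$ grows only like a power of $s$, the first contribution tends to infinity. Hence there is $X>1$, independent of $|\eps|\le1$, such that $p_\eps>0$ on $[X,\infty)$.

\emph{Step 3: positivity on the remaining interval.}
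The discrete part of $\exp(\kappa+\alpha+\eps\eta)$ is $\exp(\kappa)\ge0$. Its absolutely continuous part is
\[
q_\eps=\exp(\kappa)*(\exp(\alpha+\eps\eta)-\delta_0).
\]
This function vanishes on $(-\infty,1)$, and it is non-negative on $[X,\infty)$ by Step 2. Because $\kappa\ge\delta_1$, we have
\[
q_0\ge\exp(\delta_1)*\one_{[1,2]}\ge\frac1{\lceil X\rceil!}\quad\text{a.e.\ on }[1,X].
\]
As $\eta$ is bounded and integrable, $\|q_\eps-q_0\|_\infty\le C|\eps|$. Therefore $q_\eps\ge0$ almost everywhere when $|\eps|$ is small, which completes the proof.
\end{proof}

\end{document}
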